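\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Discrete Geometric Singular Perturbation Theory\\ without Normal Hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the critical manifold of a smooth fast-slow map perturbs to an exactly invariant slow manifold. The discrete Fenichel theorem of Jelbart and Kuehn forbids multipliers on the unit circle. We show that what matters is the direction in which multipliers cross the circle under the reduced flow. In any dimension and codimension, a compact piece of the critical manifold persists for all nearby fast-slow maps if and only if every multiplier on the circle is simple, differs from $1$ and moves strictly inwards. A second theorem allows degenerate crossings and normally elliptic manifolds. If the multipliers on the circle differ from $1$ and are semisimple of constant multiplicity, then slow manifolds exist provided that no multiplier passes from the inside to the outside and none is trapped on the circle. Both conditions are sharp, except possibly when an equilibrium of the reduced flow has a multiplier on the circle. The existence results require neither analyticity nor absence of recurrence.
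\end{abstract}

\noindent\textbf{Keywords:} geometric singular perturbation theory, fast-slow maps, slow manifolds, loss of normal hyperbolicity.

\noindent\textbf{MSC2020:} 37D10, 37C05, 34E15.

\section{Introduction}

The aim of this article is to find the optimal hypothesis for the slow manifold theorem of \textit{discrete geometric singular perturbation theory (DGSPT)}. This theory, due to Jelbart and Kuehn \cite{JK1}, concerns maps
\begin{equation}\label{eq:map}
z\mapsto \bar z=H(z,\eps)=z+N(z)f(z)+\eps G(z,\eps),\qquad z\in\R^n,\quad 0<\eps\ll1,
\end{equation}
which for $\eps=0$ have a $k$-dimensional \textit{critical manifold} $S=\{f=0\}$ of fixed points. Its basic result \cite[Thm.~3.1]{JK1} says that a compact piece of $S$ perturbs to a locally invariant \textit{slow manifold} $S_\eps$ if it is \textit{normally hyperbolic}, that is, if no eigenvalue of $I+DfN$ lies on the unit circle. This is the counterpart for maps of Fenichel's theorem \cite{Fenichel}, and it rests on the invariant manifold theory in \cite{HPS,NS}. Two questions arise:
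\begin{itemize}
\item[(I)] Which critical manifolds persist for all nearby fast-slow maps?
\item[(II)] Which critical manifolds persist for all fast-slow maps with a prescribed linearization along $S$ and a prescribed reduced vector field?
\end{itemize}
Ma\~n\'e's theorem \cite{Mane} on persistent manifolds of diffeomorphisms suggests that the answer is ``the normally hyperbolic ones''. Slow manifolds, however, need only be locally invariant and need not be unique, and the answer turns out to be different.

\medskip

Earlier work beyond normal hyperbolicity is of three kinds. First, the sequel \cite{JK2} treats multipliers equal to $1$ by formal embedding into a flow, and follows attracting slow manifolds through fold, transcritical and pitchfork points. Second, flip and Neimark--Sacker points have been studied in connection with delayed loss of stability in \textit{analytic} systems \cite{Baesens91,Baesens95,Neishtadt,NST}, a phenomenon known to be sensitive to smoothness. The closest existence results are those of Fruchard and Sch\"afke \cite{Fruchard,FS}, who construct invariant curves for analytic maps with one slow variable, and of De Maesschalck and Kenens \cite{DMK}, who construct local slow manifolds for analytic differential equations. Third, for normally elliptic critical manifolds one has almost invariant manifolds, and resonances with closed slow orbits are a known obstruction to exact invariance \cite{GL,KW,MacKay}. We are not aware of an earlier necessary and sufficient condition for persistence.

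\medskip

Our contribution is as follows.
\begin{itemize}
\item Theorem \ref{thm:robust} answers (I), with no additional hypothesis. Multipliers may lie on the unit circle, provided that they are simple, differ from $1$ and are carried strictly inwards by the reduced flow.
\item Theorem \ref{thm:data} answers (II) under two local nondegeneracy conditions. It covers crossings of arbitrary degeneracy, multipliers that remain on the circle for a time, and recurrent reduced flows.
\item Both theorems produce $C^r$ slow manifolds, for every finite $r$, from $C^\infty$ maps. Proposition \ref{prop:loss} shows that, without normal hyperbolicity, some loss of derivatives is unavoidable.
\end{itemize}
The ban on outward crossings is a dynamical analogue of the condition $(\Psi)$ of Nirenberg and Treves \cite{NT} for local solvability of linear partial differential equations. We borrow two ideas from that theory: each mode is integrated in the time direction in which it does not grow, and a forbidden change of sign yields a concentrated obstruction. We also use the usual first-order correction of adiabatic theory, and the classical Rokhlin tower construction of approximate eigenfunctions.

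\medskip

Section \ref{sec:setup} introduces the framework. The main theorems are stated in Section \ref{sec:theorems} and proved in Section \ref{sec:proofs}. Applications are given in Section \ref{sec:applications}, and Section \ref{sec:outlook} lists what remains open.

\section{A coordinate-independent framework}\label{sec:setup}

\subsection{Multipliers and the reduced flow}

Smooth means $C^\infty$. Let $\mathcal U\subset\R^n$ be open, let $1\le k<n$ and $d=n-k$, and let $f:\mathcal U\to\R^d$ be smooth with $Df$ of full rank along $S=\{f=0\}$. A \textit{fast-slow map} with critical manifold $S$ is a smooth map $H:\mathcal U\times[0,\eps_1)\to\R^n$ with $H(z,0)=z$ on $S$. By Hadamard's lemma and a partition of unity, it has the form \eqref{eq:map}. The \textit{multipliers} at $x\in S$ are the eigenvalues of
\[
A(x)=I+Df(x)N(x).
\]
These are the non-trivial multipliers of \cite{JK1}. A \textit{unit multiplier} is one of modulus $1$. Wherever $1$ is not a multiplier, the \textit{reduced vector field}
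\[
Y=\big(I-N(DfN)^{-1}Df\big)G(\cdot,0)
\]
is defined and tangent to $S$. We write $\phi^t$ for its local flow and $YF$ for the derivative of a function $F$ along it. The pair $(DH(\cdot,0)|_S,Y)$ is called the \textit{singular data} of $H$. It determines $A$.

If $1$ is not a multiplier, the columns of $N$ span a complement of $TS$. Let $\pi$ be the retraction onto $S$ given near $S$ by $\pi(x+N(x)w)=x$. Then
\[
(x,v)=(\pi(z),f(z))\in S\times\R^d
\]
are coordinates near $S$.

\begin{definition}\label{def:slow}
Let $K\subset S$ be compact. A \textup{slow manifold over $K$} is a family $S_\eps=\iota_\eps(W)$, $0\le\eps<\eps_0$, where $W\Subset S$ is an open neighbourhood of $K$, such that:
\begin{enumerate}
\item[(i)] $\iota_\eps:W\to\mathcal U$ is continuous and $\sup_W|\iota_\eps(x)-x|=O(\eps)$;
\item[(ii)] for each compact $W'\subset W$ and all small $\eps$, every point of $\iota_\eps(W')$ has its image and one of its preimages under $H(\cdot,\eps)$ in $S_\eps$.
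\end{enumerate}
It is a \textup{$C^r$ slow manifold} if each $\iota_\eps$ is an embedding and $\iota_\eps(x)$ is $C^r$ jointly in $(x,\eps)\in W\times[0,\eps_0)$.
\end{definition}

Our existence results produce $C^r$ slow manifolds. Our non-existence results, apart from Proposition \ref{prop:loss}, exclude even continuous ones.

\subsection{The motion of the multipliers}

\begin{definition}
We call $H$ \textup{inward} at $x\in S$ if $1$ is not a multiplier at $x$, and every unit multiplier $\mu$ at $x$ is simple and satisfies $Y\log|\mu|(x)<0$.
\end{definition}

At a normally hyperbolic point this holds vacuously. To describe more degenerate behaviour, call a multiplier $\mu$ at $x$ \textit{regular} if, for all $x'$ near $x$, the matrix $A(x')$ has exactly one eigenvalue near $\mu$, and this eigenvalue is semisimple. Simple multipliers are regular.

The pairs $\xi=(x,\mu)$ with $\mu$ regular form a manifold $\Sigma\subset S\times\mathbb C$, and the projection $\Sigma\to S$ is a local diffeomorphism. The multiplier $\mu(\xi)$, its eigenspace $E(\xi)\subset\mathbb C^d$ and its spectral projection $P(\xi)$ are smooth on $\Sigma$. The sign of $\im\mu$ is locally constant, since $A$ is real. The reduced flow lifts to a local flow $\xi\mapsto\xi^t$ on $\Sigma$, which follows a multiplier along a reduced orbit.

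\begin{assumption}\label{ass:reg}
No multiplier on $S$ equals $1$, and every unit multiplier is regular.
\end{assumption}

Under Assumption \ref{ass:reg}, the set $\Lambda=\{\xi\in\Sigma:|\mu(\xi)|=1\}$ is compact over compact subsets of $S$. We consider two conditions.
\begin{itemize}
\item[(C1)] \textit{No outward crossing.} No lifted orbit satisfies $|\mu(\xi^a)|<1<|\mu(\xi^b)|$ with $a<b$.
\item[(C2)] \textit{No trapping on the circle.} The set $\Lambda$ contains no non-empty compact invariant set.
\end{itemize}
Both depend only on the singular data, and both hold if $S$ is normally hyperbolic.

\section{Slow manifold theorems}\label{sec:theorems}

We begin with question (I). Closeness of maps is measured on a fixed compact neighbourhood of $K\times\{0\}$.

\begin{thm}[Robust persistence]\label{thm:robust}
Let $H$ be a fast-slow map and let $K\subset S$ be compact. The following are equivalent:
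\begin{enumerate}
\item[(a)] $H$ is inward at every point of $K$.
\item[(b)] Every fast-slow map with critical manifold $S$ which is sufficiently $C^2$-close to $H$ has a $C^r$ slow manifold over $K$, for every $r\ge1$.
\item[(c)] Every fast-slow map with critical manifold $S$ which is sufficiently $C^\infty$-close to $H$ has a slow manifold over $K$.
\end{enumerate}
\end{thm}

Thus a single slow manifold can join repelling, saddle-type and attracting sheets across flip and Neimark--Sacker hypersurfaces. The next theorem concerns question (II). It can be applied to any open part of $S$ by shrinking $\mathcal U$.

\begin{thm}[Persistence for given singular data]\label{thm:data}
Let $H$ satisfy Assumption \ref{ass:reg}.
\begin{enumerate}
\item[(i)] If \textup{(C1)} and \textup{(C2)} hold, then $H$ has a $C^r$ slow manifold over $K$ for every compact $K\subset S$ and every $r\ge1$. It is a graph
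\[
v=-\eps\,(DfN)^{-1}Df\,G(x,0)+O(\eps^2),\qquad x\in W,
\]
on which $H$ acts as a diffeomorphism onto its image, with $\bar x=x+\eps Y(x)+O(\eps^2)$.
\item[(ii)] Suppose that \textup{(C1)} fails, or that $\Lambda$ contains a non-empty compact invariant set without equilibria. Then there are a compact $K\subset S$ and a fast-slow map with the same singular data as $H$ which has no slow manifold over $K$.
\end{enumerate}
In particular, suppose that no zero of $Y$ has a unit multiplier. Then all maps with the singular data of $H$ have slow manifolds over all compact sets if and only if \textup{(C1)} and \textup{(C2)} hold.
\end{thm}

The asymmetry between the two crossing directions can be seen in the model $\bar x=x+\eps$, $\bar v=\mu(x)v+F(x,\eps)$. If $|\mu|$ decreases through $1$, one can start at the crossing and iterate in both directions without growth. If $|\mu|$ increases through $1$, boundedness in the past and boundedness in the future each determine $v$ at the crossing up to an exponentially small error, and the two values need not agree.

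The second effect survives for nonlinear maps. Call a smooth function \textit{flat} if all its derivatives vanish at $\eps=0$. The following result expresses, for an arbitrary map, the known fragility of delayed stability loss \cite{Neishtadt,NST}.

\begin{proposition}[Outward crossings]\label{prop:outward}
Suppose that the only unit multipliers at $x_0\in S$ are a simple multiplier $\mu\ne1$ and its conjugate, and that $Y\log|\mu|(x_0)>0$. Then there are maps $\widetilde H$ arbitrarily $C^\infty$-close to $H$, with $\widetilde H-H$ flat, which have no slow manifold over $\{x_0\}$.
\end{proposition}

In \cite{JK1}, a $C^r$ map has a $C^r$ slow manifold. That feature cannot be retained.

\begin{proposition}[Loss of derivatives]\label{prop:loss}
Let $r\ge1$. Suppose that $1$ is not a multiplier at $x_0$, that there is a unit multiplier at $x_0$, and that $Y(x_0)\neq0$. Then some $C^r$ map, with the same $r$-jet as $H$ along $\eps=0$, has no $C^r$ slow manifold over $\{x_0\}$.
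\end{proposition}

\section{Proofs}\label{sec:proofs}

Section \ref{sub:prep} provides a normal form and some elementary estimates. In Section \ref{sub:green} we turn (C1) and (C2) into a bounded approximate Green's function for the linearized problem. The main results are proved in Section \ref{sub:main}. All constructions take place over a compact part of $S$, for small $v$ and $\eps$. A map defined only there is glued to $H$ by a cutoff function. The positive constants $C,c$ do not depend on $\eps$.

\subsection{Preparatory results}\label{sub:prep}

In this subsection $1$ is not a multiplier.

\begin{lemma}\label{lem:nf}
There is a smooth function $\psi(x,\eps)=-\eps(DfN)^{-1}DfG(x,0)+O(\eps^2)$ such that, with $u=v-\psi(x,\eps)$, the map $H$ becomes
\begin{equation}\label{eq:nf}
\begin{split}
\bar x&=X(x,u,\eps)=x+\eps Y(x)+O(\eps^2+\eps|u|+|u|^2),\\
\bar u&=A_\eps(x)u+\rho(x,\eps)+Q(x,u,\eps).
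\end{split}
\end{equation}
Here all functions are smooth, $A_0=A$, $\rho$ is flat and $Q=O(|u|^2)$.
\end{lemma}

\begin{proof}
On $S$, the matrix $DH(\cdot,0)$ is the identity on $TS$, and $DH(\cdot,0)N=NA$. Hence the components of $H$ in the coordinates $(x,v)$ satisfy
\[
H^x=x+\eps Y+O((\eps+|v|)^2),\qquad H^v=Av+\eps DfG(x,0)+O((\eps+|v|)^2).
\]
For $\psi$ with $\psi(\cdot,0)=0$, put $\rho=H^v(x,\psi,\eps)-\psi(H^x(x,\psi,\eps),\eps)$. Adding $\eps^i\psi_i(x)$ to $\psi$ changes $\rho$ by $\eps^i(A-I)\psi_i+O(\eps^{i+1})$. Since $A-I=DfN$ is invertible, there is a formal series for which $\rho$ vanishes to all orders. Borel's lemma provides a smooth $\psi$ with this series.
\end{proof}

From now on, $D^i$ denotes derivatives of order $i$ with respect to $(x,\log\eps)$, computed in finitely many fixed charts.

\begin{lemma}\label{lem:iterates}
Let $q\ge1$ and $T>0$. Let $g(\cdot,\eps):S\to S$ equal the identity outside a fixed compact set, with $D^i(g-\id)=O(\eps)$ for $0\le i\le q$. For small $\eps$, $g$ is a diffeomorphism, and the following hold uniformly for $|j|\le T/\eps$:
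\begin{enumerate}
\item[(i)] $D^ig^j=O(1)$ for $1\le i\le q$;
\item[(ii)] if $\tilde g$ is another such map and $\tilde g-g=O(\eps^3)$, then $\tilde g^j-g^j=O(\eps^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $g-\id$ to $\R^n$ using $\pi$ and a cutoff, and append the identity in the variable $\log\eps$. The resulting map and its inverse are $\id+O(\eps)$ in $C^q$. By the chain rule, $D^ig^{j+1}=(I+O(\eps))D^ig^j+O(\eps)$ once the derivatives of lower order are bounded. The difference in (ii) obeys the same kind of recursion with inhomogeneity $O(\eps^3)$. Apply the discrete Gronwall inequality, and argue in the same way for $g^{-1}$.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $S_\eps=\iota_\eps(W)$ be a slow manifold, and let $\phi^t(x_0)\in W$ for $t\in[a,b]\ni0$. For small $\eps$, $S_\eps$ contains an orbit $(x_j,v_j)$, $a\le\eps j\le b$, whose base point at $j=0$ is $x_0$ and for which
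\[
v_j=O(\eps),\qquad x_{j+1}=x_j+\eps Y(x_j)+O(\eps^2),\qquad x_j=\phi^{\eps j}(x_0)+O(\eps).
\]
\end{lemma}

\begin{proof}
The continuous map $\pi\circ\iota_\eps$ is $O(\eps)$-close to the identity. By Brouwer's theorem its image contains $x_0$, for small $\eps$ and uniformly for $x_0$ in compact subsets of $W$. On $S_\eps$ we have $v=O(\eps)$, so that $\bar x=x+\eps Y(x)+O(\eps^2)$. Extend the orbit in both directions using Definition \ref{def:slow}(ii), with $W'$ a compact neighbourhood of the segment. Gronwall's inequality gives the last estimate, which keeps the orbit in $\iota_\eps(W')$.
\end{proof}

Our counterexamples all use the following device. Fix a smooth $\beta$ supported in $(1/2,3/2)$ with $\beta(1)=1$. Given $\eps_i>0$ with $\eps_{i+1}\le\eps_i/4$, and smooth functions $F_i$, put
\begin{equation}\label{eq:flat}
F(x,\eps)=\sum_i\beta(\eps/\eps_i)F_i(x),\qquad\text{so that }F(\cdot,\eps_i)=F_i .
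\end{equation}
If every $C^l$ norm of $F_i$ decays faster than every power of $\eps_i$, then $F$ is smooth and flat. It becomes arbitrarily $C^\infty$-small when finitely many terms are dropped.

By \textit{kicks of size $\kappa_i$ at $x_0$ in the direction $e$} we mean \eqref{eq:flat} with $F_i(x)=\kappa_i\beta_0(|x-x_0|^2/\eps_i^4)e$, where $\beta_0$ is smooth, $\beta_0(0)=1$ and $\beta_0=0$ on $[1,\infty)$. Such an $F$ is flat if $\kappa_i$ decays faster than every power of $\eps_i$.

\subsection{An approximate Green's function}\label{sub:green}

Suppose that Assumption \ref{ass:reg}, (C1) and (C2) hold. Fix an open set $W$ with $K\subset W\Subset S$. Choose $\chi,\zeta\in C_c^\infty(S;[0,1])$ with $\chi=1$ near $\overline W$ and $\zeta=1$ on an open neighbourhood $U$ of $\supp\chi$. For a small function $u(x,\eps)$ define
\[
g_u(x)=\pi\Big(x+\zeta(x)\big(X(x,u(x,\eps),\eps)-x\big)\Big).
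\]
This map equals $X(x,u(x,\eps),\eps)$ on $U$ and the identity outside $\supp\zeta$. We write $g_0$ for the case $u\equiv0$.

\begin{lemma}\label{lem:green}
There are $T,C>0$ with the following property. For all $y\in\supp\chi$ and small $\eps>0$, there are real $d\times d$ matrices $\Gamma_j$, $j\in\mathbb Z$, such that $|\Gamma_j|\le C$, $\Gamma_j=0$ for $|j|>T/\eps$, and
\begin{equation}\label{eq:green}
\sum_j\chi(y_j)\,\big|\Gamma_{j+1}-A_\eps(y_j)\Gamma_j-\delta_{j0}I\big|\le C\eps,\qquad y_j=g_0^j(y).
\end{equation}
\end{lemma}

\begin{proof}
By compactness, it suffices to treat $y$ in a small neighbourhood of a fixed $y_*\in\supp\chi$. Complex matrices are allowed, since we can take real parts at the end. For $y$ near $y_*$, the identity is a sum of spectral projections of $A(y)$. Two of them, $P^s$ and $P^u$, continue the spectrum of $A(y_*)$ inside and outside the circle. There is one more for each unit multiplier at $y_*$. We prove \eqref{eq:green} with $I$ replaced by each projection in turn, and add the results. Write $A_j=A_\eps(y_j)$. Entries $\Gamma_j$ that are not specified are zero.

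\smallskip
\textit{Step 1: hyperbolic parts.} For $P^s$, take $\Gamma_j=A(y)^{j-1}P^s$ for $1\le j\le1/\eps$. For $P^u$, take $\Gamma_j=-(A(y)|_{\operatorname{ran}P^u})^{j-1}P^u$ for $-1/\eps\le j\le0$. In both cases $|\Gamma_j|\le C\nu^{|j|}$ with $\nu<1$. With $A(y)$ in place of $A_j$, the recursion holds exactly, apart from one exponentially small end term. Since $|A_j-A(y)|\le C\eps(1+|j|)$, the total error is $O(\eps)$.

\smallskip
\textit{Step 2: exit times for a unit multiplier.} Let $\xi_*\in\Lambda$ lie over $y_*$, and let $\Lambda_\chi$ be the compact part of $\Lambda$ over $\supp\chi$. The orbit of $\xi_*$ leaves $\Lambda_\chi$ in both time directions, because otherwise one of its limit sets would contradict (C2).

Choose $a<0<b$ slightly beyond the first exit times, with $\xi_*^a,\xi_*^b\notin\Lambda_\chi$. We may assume that on $[a,b]$ the orbit lies over $U$ and has $\mu\neq0$. For $y$ near $y_*$, let $\xi$ be the point over $y$ near $\xi_*$. By continuity, there is an interval of fixed length around each of $a$ and $b$ on which, uniformly in $y$,
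\begin{equation}\label{eq:exit}
\text{either}\quad\operatorname{dist}(\phi^t(y),\supp\chi)\ge c\qquad\text{or}\qquad\big|\log|\mu(\xi^t)|\big|\ge c .
\end{equation}

\smallskip
\textit{Step 3: an approximate solution.} For $a\le\eps j\le b$, and for one further step at each end, Gronwall's inequality gives $y_j=\phi^{\eps j}(y)+O(\eps)$. Hence $y_j$ lifts to $\xi_j=\xi^{\eps j}+O(\eps)$ in $\Sigma$. Put $\mu_j=\mu(\xi_j)$ and $P_j=P(\xi_j)$, and write $A_\eps=A+\eps A^{(1)}+O(\eps^2)$. Then $P_{j+1}=P_j+\eps\,(YP)(\xi_j)+O(\eps^2)$.

For $w\in E(\xi_j)$ we have $P_{j+1}A_jw=\mu_jw+O(\eps|w|)$. So $P_{j+1}A_j:E(\xi_j)\to E(\xi_{j+1})$ is invertible, and we can define matrices $w_j=P_jw_j$, in both time directions, by
\[
w_1=P_1,\qquad w_{j+1}=P_{j+1}A_jw_j .
\]
Since $|w_{j+1}|=|\mu_j||w_j|(1+O(\eps))$, we obtain
\begin{equation}\label{eq:growth}
|w_j|\le C\exp\Big(\frac1\eps\int_0^{\eps j}\log|\mu(\xi^t)|\,dt\Big).
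\end{equation}
Using $P(YP)P=0$, we find
\[
A_jw_j-w_{j+1}=\eps B(\xi_j)w_j+O(\eps^2|w_j|),\qquad B=(I-P)(A^{(1)}-\mu\,YP)P .
\]
The matrix $\mu-A$ is invertible on $\ker P$, so there is a smooth $L$ on $\Sigma$ with $(\mu-A)L=B$. Then $\tilde w_j=(I+\eps L(\xi_j))w_j$ satisfies
\begin{equation}\label{eq:quasi}
\tilde w_{j+1}-A_j\tilde w_j=\eps\big(-B+(\mu-A)L\big)(\xi_j)\,w_j+O(\eps^2|w_j|)=O(\eps^2|w_j|).
\end{equation}

\smallskip
\textit{Step 4: choice of direction.} By (C1), either $|\mu(\xi^t)|\le1$ on $[0,b]$, or $|\mu(\xi^t)|\ge1$ on $[a,0]$. In the first case put $\Gamma_j=\tilde w_j$ for $1\le j\le b/\eps$. In the second put $\Gamma_j=-\tilde w_j$ for $a/\eps\le j\le0$.

In both cases $\Gamma_j$ is bounded by \eqref{eq:growth}, and $\Gamma_1-A_0\Gamma_0=P(\xi)+O(\eps)$. The errors \eqref{eq:quasi} sum to $O(\eps)$. There remains one term, at the end where the sequence is cut off. By \eqref{eq:exit} and \eqref{eq:growth}, either $\chi(y_j)=0$ there, or $|\tilde w_j|\le Ce^{-c/\eps}$. This proves \eqref{eq:green}.
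\end{proof}

\subsection{Proof of the main results}\label{sub:main}

\subsubsection{Proof of Theorem \ref{thm:data}(i)}

Put $q=r+1$ and $p=5q+5$. For a function $h$ of $(x,\eps)$ let
\[
\|h\|_\eps=\max_{0\le i\le q}\ \eps^{4i}\sup_x|D^ih(x,\eps)| .
\]
Leibniz's rule gives $\|h\tilde h\|_\eps\le C\|h\|_\eps\|\tilde h\|_\eps$. Let $\mathcal B$ be the convex set of pairs of $C^q$ functions $u,h:S\times(0,\eps_0)\to\R^d$ such that, for every $\eps$,
\[
\supp u(\cdot,\eps)\subset\supp\zeta,\quad\supp h(\cdot,\eps)\subset\supp\chi,\quad\|u\|_\eps\le\eps^{p-2},\quad\|h\|_\eps\le\eps^p .
\]
All constants below are uniform on $\mathcal B$, and $\eps_0$ is small. On $\mathcal B$ we have
\begin{equation}\label{eq:usmall}
|D^iu|\le\eps^{q+3},\qquad 0\le i\le q .
\end{equation}
Hence Lemma \ref{lem:iterates} applies to $g_u$, and $g_u-g_0=O(\eps^3)$. In particular $\|h\circ g_u^{-j}\|_\eps\le C\|h\|_\eps$ for $j=O(1/\eps)$.

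\smallskip
\textit{Step 1: smoothing.} The matrices of Lemma \ref{lem:green} need not depend continuously on $(y,\eps)$, so we average them. Take a partition of unity in the variable $\eps^{-2}$, subordinate to the intervals $(l-1,l+1)$, $l\in\mathbb N$. Multiply its $l$-th member by a partition of unity on $\supp\chi$ at scale $1/l$. This gives smooth functions $\vartheta_\alpha\ge0$ with bounded overlap, which sum to $1$ on $\supp\chi\times(0,\eps_0)$, and points $(y_\alpha,\eps_\alpha)$ with $y_\alpha\in\supp\chi$, such that
\[
D^i\vartheta_\alpha=O(\eps^{-2i}),\qquad|y-y_\alpha|+|\log(\eps/\eps_\alpha)|=O(\eps^2)\ \text{ on }\supp\vartheta_\alpha .
\]
Let $\Gamma_j^\alpha$ be given by Lemma \ref{lem:green} at $(y_\alpha,\eps_\alpha)$, and put
\[
\Gamma_j(y,\eps)=\sum_\alpha\vartheta_\alpha(y,\eps)\Gamma_j^\alpha,\qquad
\mathcal E_j(y,\eps)=\chi(g_u^jy)\big(\Gamma_{j+1}-A_\eps(g_u^jy)\Gamma_j-\delta_{j0}I\big).
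\]
Both vanish unless $j=O(1/\eps)$, and $\|\Gamma_j\|_\eps\le C$. We claim that, with suprema taken over $y\in\supp\chi$,
\begin{equation}\label{eq:error}
\sup_y\sum_j|\mathcal E_j(y,\eps)|\le C\eps,\qquad \eps^{4i}\sup_y|D^i\mathcal E_j|\le C\eps^2\quad(1\le i\le q).
\end{equation}
The second bound follows from $D^i\mathcal E_j=O(\eps^{-2i})$. For the first, Lemma \ref{lem:iterates} shows that on $\supp\vartheta_\alpha$ the point $g_u^j(y)$ is $O(\eps^2)$-close to the $j$-th point of the orbit used to define $\Gamma^\alpha_j$. So each of the $O(1/\eps)$ terms of \eqref{eq:green} changes by $O(\eps^2)$.

The operator below evaluates $\mathcal E_j$ at a different point for each $j$, so we also need a termwise bound. The proof of Lemma \ref{lem:green} supplies one. The $j$-th term of \eqref{eq:green} is at most $C\eps(1+|j|)\nu^{|j|}+C\eps^2$, uniformly in $y$ and $\eps$. Indeed, this covers the errors of Step 1 of that proof, the error at $j=0$, the errors \eqref{eq:quasi} and the exponentially small end terms. The bound is preserved by averaging and by the $O(\eps^2)$ changes just described. Together with the second bound in \eqref{eq:error}, it gives
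\begin{equation}\label{eq:errorsum}
\sum_j\|\mathcal E_jh\|_\eps\le C\eps\|h\|_\eps\qquad\text{whenever }\supp h(\cdot,\eps)\subset\supp\chi .
\end{equation}

\smallskip
\textit{Step 2: an approximate right inverse.} Define
\[
R_uh=\sum_j(\Gamma_jh)\circ g_u^{-j},\qquad\mathcal E_uh=\sum_j(\mathcal E_jh)\circ g_u^{-j}.
\]
Shifting the summation index gives the identity
\begin{equation}\label{eq:identity}
\mathcal E_uh=\chi\cdot\big((R_uh)\circ g_u-A_\eps R_uh-h\big).
\end{equation}
The function $R_uh$ is supported in the $g_u$-invariant set $\supp\zeta$, and $\mathcal E_uh$ is supported in $\supp\chi$. By Step 1,
\[
\|R_uh\|_\eps\le C\eps^{-1}\|h\|_\eps,\qquad\|\mathcal E_uh\|_\eps\le C\eps\|h\|_\eps .
\]

\smallskip
\textit{Step 3: the fixed point.} Consider
\[
\mathcal F(u,h)=\big(R_uh,\ \chi\cdot(\rho+Q(\cdot,u,\eps))-\mathcal E_uh\big).
\]
Since $\rho$ is flat and $Q$ is quadratic in $u$, the two components have norms at most $C\eps^{p-1}$ and $C(\eps^{p+1}+\eps^{2p-4})$. Hence $\mathcal F(\mathcal B)\subset\mathcal B$ for small $\eps_0$.

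Let $\overline{\mathcal B}$ be the closure of $\mathcal B$ in $C^1_{\rm loc}(S\times(0,\eps_0))$. It is convex, and it is compact by the Arzel\`a--Ascoli theorem. Its elements are $C^r$ and satisfy \eqref{eq:usmall} for $i\le r$. The sums defining $\mathcal F$ are locally finite in $\eps$, and composition and inversion are continuous in the $C^1$ topology. So $\mathcal F$ is defined and continuous on $\overline{\mathcal B}$, and maps it into itself. The Schauder--Tychonoff theorem gives a fixed point $(u,h)$.

Where $\chi=1$, the fixed point equations and \eqref{eq:identity} give
\[
u\circ g_u=A_\eps u+\rho+Q(\cdot,u,\eps).
\]
By \eqref{eq:nf}, $H$ therefore maps the point of the graph of $u$ over $x\in W$ to the point over $g_u(x)$. As $g_u$ is a diffeomorphism $O(\eps)$-close to the identity, the graph $v=\psi+u$ over $W$ is locally invariant in both directions. By \eqref{eq:usmall}, all derivatives of $u$ in $(x,\eps)$ of order at most $r$ tend to $0$ with $\eps$. Thus $u$ extends by zero to a $C^r$ function for $\eps\ge0$. The stated expansions follow from Lemma \ref{lem:nf}. \qed

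\subsubsection{Proof of Proposition \ref{prop:outward}}

Work near $x_0$ in the coordinates \eqref{eq:nf}. After a smooth linear change of $u$, we may write $u=(u^c,u^s,u^u)$ and $A=\operatorname{diag}(M,B^s,B^u)$. Here $M(x)$ is $|\mu(x)|$ times an orthogonal matrix, and $|B^s|,|(B^u)^{-1}|\le\nu<1$. Let $\varrho(\eps)=\sup_x|\rho(x,\eps)|$ and $\eps_i=4^{-i}$. Add to $\bar u$ kicks at $x_0$, in the direction of a unit vector $e$ of the first block, of size
\[
\kappa_i=\eps_i^{-2}\varrho(\eps_i)+e^{-1/\sqrt{\eps_i}} .
\]
This perturbation is flat, and it can be made arbitrarily small.

Suppose that the new map has a slow manifold over $\{x_0\}$. For $\eps=\eps_i$, take the orbit of Lemma \ref{lem:orbits} for $|j|\le J=\lfloor\tau/\eps\rfloor$. The small number $\tau>0$ is fixed below, and $C,c$ do not depend on it. Since $Y(x_0)\neq0$, we have $|x_j-x_0|\ge c\eps$ for $j\neq0$. Therefore
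\begin{equation}\label{eq:rec}
u_{j+1}=A(x_j)u_j+O(\eps|u_j|+\varrho)+\kappa_i\delta_{j0}e .
\end{equation}
Define weights by $\omega_0=1$ and $\omega_{j+1}=|\mu(x_j)|\omega_j$. Since the crossing is transversal and outward,
\[
\log\omega_j=\frac1\eps\int_0^{\eps j}\log|\mu(\phi^tx_0)|\,dt+O(1)\ge c\eps j^2-C .
\]
Let $Z=\max_j|u_j|/\omega_j$. At $j=\pm J$ the quotient is at most $Ce^{-c\tau^2/\eps}$.

By \eqref{eq:rec}, $|u_j^c|/\omega_j$ changes by $O(\eps Z+\varrho)$ at each step with $j\ne0$. We estimate it from the left end for $j\le0$, and from the right end for $j\ge1$. For small $\tau$, the quotient $|u_j^s|/\omega_j$ contracts forwards and $|u_j^u|/\omega_j$ contracts backwards, up to errors of the same size. Altogether,
\[
Z\le C\big(e^{-c\tau^2/\eps}+\tau Z+\varrho/\eps\big).
\]
Fix $\tau$ with $C\tau\le1/2$. Then \eqref{eq:rec} at $j=0$ gives
\[
\kappa_i\le C(Z+\varrho)\le C\big(e^{-c\tau^2/\eps_i}+\varrho(\eps_i)/\eps_i\big),
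\]
which is false for large $i$. \qed

\subsubsection{Proof of Theorem \ref{thm:robust}}

\textit{(a) implies (b).} The $1$-jet of $A$ and the value of $Y$ depend continuously on the $2$-jet of $H$. Simple eigenvalues and their derivatives depend continuously on the $1$-jet of $A$. By compactness, there is an open neighbourhood $S'$ of $K$ in $S$ on which every map sufficiently $C^2$-close to $H$ is inward. For such a map Assumption \ref{ass:reg} holds on $S'$, and lifted orbits cross $\{|\mu|=1\}$ only transversally and inwards. So (C1) and (C2) hold, and Theorem \ref{thm:data}(i) applies.

Clearly (b) implies (c). To show that (c) implies (a), suppose that $H$ is not inward at $x_0\in K$. We find arbitrarily $C^\infty$-small perturbations without a slow manifold over $\{x_0\}$.

\smallskip
\textit{Case 1: $1$ is a multiplier at $x_0$.} Choose a row vector $\ell\ne0$ with $\ell DfN(x_0)=0$. Perturb $G$ so that $\gamma=\ell DfG(x_0,0)\neq0$. If there were a slow manifold, the orbit $z_j$ of $\iota_\eps(x_0)$ would satisfy $|f(z_j)|\le C\eps$ for $0\le j\le J$. Here $J$ is any fixed integer, $\eps$ is small, and $C$ is independent of $J$. Since $z_j=x_0+O_J(\eps)$, Taylor expansion of \eqref{eq:map} gives
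\[
\ell f(z_{j+1})=\ell f(z_j)+\eps\gamma+O_J(\eps^2).
\]
Summing and letting $\eps\to0$ yields $J|\gamma|\le2C|\ell|$, which is false for large $J$.

\smallskip
\textit{Case 2: $1$ is not a multiplier at $x_0$.} Then some unit multiplier $\mu$ is either multiple, or simple with $Y\log|\mu|(x_0)\ge0$. If $Y(x_0)=0$, add a small tangent vector field to $G$ so that $Y(x_0)\neq0$. In the simple case, choose its sign so that the inequality is preserved.

Replacing $N$ by $N+N(DfN)^{-1}\delta A$ near $x_0$ changes $A$ to $A+\delta A$ and leaves $Y$ unchanged. We can therefore perturb $A(x_0)$ and $A'=(YA)(x_0)$ independently. Below, if $\mu$ is not real, each complex perturbation is accompanied by its conjugate. If $\mu=-1$, all vectors are real.

First multiply $A(x_0)$ by $1-\delta$ on the generalized eigenspaces of the eigenvalues other than $\mu$ and $\bar\mu$. This removes all other unit multipliers. If $\mu$ is simple, with right and left eigenvectors normalized by $\ell e=1$, then
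\[
Y\log|\mu|(x_0)=\re(\mu^{-1}\ell A'e).
\]
Adding $\delta\mu\,e\ell$ to $A'$ makes this positive.

If $\mu$ is multiple, put $A(x_0)$ in triangular form on its generalized eigenspace. Perturb the $(1,2)$ entry so that it is non-zero, and move the diagonal entries after the second off the circle. Now $\mu$ has a single Jordan block, of size two. Choose a basis with $A(x_0)e_1=\mu e_1$ and $A(x_0)e_2=\mu(e_1+e_2)$, and dual covectors $\ell_1,\ell_2$ which vanish on the other generalized eigenspaces. By adding a small multiple of $\mu\,e_2\ell_1$ to $A'$, arrange that $\gamma=\re(\mu^{-1}\ell_2A'e_1)\neq0$.

Finally add $\sigma\mu\,e_2\ell_2$ to $A(x_0)$, with $\sigma\ne0$ real and small. The block splits into the simple multipliers $\mu$ and $(1+\sigma)\mu$. The first has eigenvectors $e_1$ and $\ell_1-\sigma^{-1}\ell_2$, so
\[
Y\log|\mu|(x_0)=\re(\mu^{-1}\ell_1A'e_1)-\gamma/\sigma .
\]
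This is positive for small $\sigma$ with $\sigma\gamma<0$. In both subcases, Proposition \ref{prop:outward} now applies. \qed

\subsubsection{Proof of Theorem \ref{thm:data}(ii)}

\textit{Step 1: a linear model.} Let $\Omega\subset\Sigma$ be compact, and let $K$ be its projection to $S$. Choose a real $\eta\in C_c^\infty(\Sigma)$, invariant under conjugation of $\mu$, with $\eta=1$ near $\Omega$. Let $\mathcal T_t(\xi):E(\xi)\to E(\xi^t)$ be parallel transport along the lifted flow, for the connection given by orthogonal projection onto $E$. It is isometric and commutes with conjugation. Given a flat real function $\theta(\eps)$, put $\tilde\mu=\mu\exp(\mathrm i\theta(\eps)\operatorname{sgn}\im\mu)$ and
\[
\widetilde A_\eps(x)=A(x)+\sum_{\xi\text{ over }x}\eta(\xi)\big(\tilde\mu(\xi,\eps)\mathcal T_\eps(\xi)P(\xi)-P(\xi^\eps)A(x)\big).
\]
This matrix is real and smooth, and $\widetilde A_0=A$. For any flat $F$, the map
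\begin{equation}\label{eq:model}
\bar x=\phi^\eps(x),\qquad\bar v=\widetilde A_\eps(x)v+F(\bar x,\eps)
\end{equation}
has the singular data of $H$. This remains true after it is glued to $H$ outside a neighbourhood of $K$.

Spectral projections of distinct multipliers at the same point annihilate each other. Hence $P(\xi^\eps)\widetilde A_\eps(x)=\tilde\mu\,\mathcal T_\eps(\xi)P(\xi)$ for $\xi\in\Omega$. Along an orbit of \eqref{eq:model} for which $\xi_j=\xi^{\eps j}$ lies in $\Omega$, the vectors $w_j=P(\xi_j)v_j$ therefore satisfy
\begin{equation}\label{eq:mode}
w_{j+1}=\tilde\mu(\xi_j,\eps)\mathcal T_\eps(\xi_j)w_j+P(\xi_{j+1})F(x_{j+1},\eps).
\end{equation}

\smallskip
\textit{Step 2: failure of \textup{(C1)}.} Let $\Omega=\{\xi^t:a\le t\le b\}$ with $|\mu(\xi^a)|<1<|\mu(\xi^b)|$. After shortening the segment, $\mu\ne0$ on it. A primitive $\Phi$ of $\log|\mu(\xi^t)|$ has $\Phi'(a)<0<\Phi'(b)$. So it attains its minimum on $[a,b]$ at an interior point, say $t=0$, and $\Phi(a),\Phi(b)>\Phi(0)$.

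Let $x_0$ be the base point of $\xi=\xi^0$. It is not an equilibrium. Choose $\eps_i\to0$ such that $|\phi^{\eps_ij}(x_0)-x_0|\ge c\eps_i$ whenever $j\neq0$ and $\eps_ij\in[a,b]$. This is automatic unless $x_0$ is periodic. If it has minimal period $t_0$, take a subsequence of $t_0/(i+\sqrt2)$.

Let $\theta=0$. Let $F$ consist of kicks of size $\kappa_i=e^{-1/\sqrt{\eps_i}}$ at $x_0$, in a real direction $e$ with $P(\xi)e\ne0$. If \eqref{eq:model} had a slow manifold over $K$, Lemma \ref{lem:orbits} would give a bounded solution of \eqref{eq:mode} for $\eps=\eps_i$ and $a\le\eps j\le b$. Since $|w_{j+1}|=|\mu(\xi_j)||w_j|$ for $j\neq-1$, we get
\[
|w_{-1}|\le Ce^{-(\Phi(a)-\Phi(0))/\eps_i},\qquad|w_0|\le Ce^{-(\Phi(b)-\Phi(0))/\eps_i}.
\]
But \eqref{eq:mode} at $j=-1$ gives $\kappa_i\le C(|w_0|+|w_{-1}|)$, which is a contradiction for large $i$.

\smallskip
\textit{Step 3: trapping.} Let $\Omega\subset\Lambda$ be a compact minimal invariant set which is not an equilibrium. It is connected. So, after conjugation if necessary, either $\im\mu>0$ on $\Omega$ or $\mu\equiv-1$ on $\Omega$. Take an invariant probability measure on $\Omega$. By minimality it has full support. On the Hilbert space of $L^2$ sections of $E$ over $\Omega$, define the unitary operators
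\[
(U_ts)(\xi)=\mathcal T_t(\xi)^{-1}s(\xi^t),\qquad V_{\eps,\theta}=e^{-\mathrm i\theta}\mu^{-1}U_\eps ,
\]
where $\theta=0$ if $\mu\equiv-1$. The $U_t$ form a strongly continuous group.

\smallskip
\textit{Claim.} There are arbitrarily small $\eps>0$, numbers $|\theta|\le e^{-1/\eps}$ and smooth sections $s$ of $E$, such that
\begin{equation}\label{eq:unbounded}
\sup_J\Big\|\sum_{j=1}^JV_{\eps,\theta}^j\,s\Big\|_{L^2}=\infty .
\end{equation}
Here $s$ is supported in a small neighbourhood of a point of $\Omega$, and is real if $\mu\equiv-1$.

\smallskip
We use an elementary fact. If a finite measure $\sigma$ gives positive mass to a compact interval, then the interval contains a point $\lambda_0$ with $\sigma([\lambda_0-\delta,\lambda_0+\delta])\ge c\delta$ for all small $\delta$. To see this, bisect repeatedly and keep a closed half of largest mass. For each fixed $h>0$, restricting the integral to $|\lambda-\lambda_0|\le1/(hJ)$ then gives, for large $J$,
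\begin{equation}\label{eq:fejer}
\int\Big|\sum_{j=1}^Je^{\mathrm ijh(\lambda-\lambda_0)}\Big|^2d\sigma(\lambda)\ge c'J .
\end{equation}

Fix $\xi\in\Omega$ and a small $\eps$ such that the points $\xi^{\eps j}$ are distinct. Only countably many $\eps$ are excluded. Write $V=V_{\eps,0}$. Given $l$, choose $s$ with $s(\xi)\ne0$ and with support so small that $s,Vs,\dots,V^ls$ have disjoint supports. Then $s_l=\sum_{j<l}V^js$ satisfies
\[
\|s_l\|^2=l\|s\|^2,\qquad\|(V-I)s_l\|^2=2\|s\|^2 .
\]
The spectral measure of $s_l$ is absolutely continuous with respect to that of $s$. So, given $\delta>0$ and $l>2/\delta^2$, the spectral measure of $s$ for $V$ gives positive mass to the $\delta$-neighbourhood of $1$.

If $\im\mu>0$, take $\delta=\frac12e^{-1/\eps}$. Apply \eqref{eq:fejer} with $h=1$ to this measure in the angle variable, and put $\theta=\lambda_0$. This gives \eqref{eq:unbounded}.

If $\mu\equiv-1$, then $V=-U_\eps$. Take $\delta=1$, and let $\sigma$ be defined by $\langle U_ts,s\rangle=\int e^{\mathrm it\lambda}d\sigma(\lambda)$. Then $\sigma$ gives positive mass to $\{|e^{\mathrm i\eps\lambda}+1|\le1\}$, and hence to a compact interval in $\{|\lambda|\ge2/\eps\}$. Choose $\lambda_0$ in that interval as above, and put $\eps'=\pi/|\lambda_0|\le\pi\eps/2$. Since $-e^{\mathrm i\eps'\lambda}=e^{\mathrm i\eps'(\lambda-\lambda_0)}$, \eqref{eq:fejer} gives \eqref{eq:unbounded} for $\eps'$. This proves the claim.

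\smallskip
Choose triples $(\eps_i,\theta_i,s_i)$ as in the claim, with $\eps_{i+1}\le\eps_i/4$. Use \eqref{eq:flat} to define a flat $\theta$ with $\theta(\eps_i)=\theta_i$. Put $F_i(x)=\kappa_i\sum_{\xi\text{ over }x}s_i(\xi)$, and add the complex conjugate if $\im\mu>0$. Take $\kappa_i>0$ so small that $F$ is flat. Then $P(\xi)F_i(x)=\kappa_is_i(\xi)$ on $\Omega$.

Suppose that \eqref{eq:model} has a slow manifold over $K$, and let $\eps=\eps_i$ with $i$ large. As in Lemma \ref{lem:orbits}, $S_\eps$ has a point over each point of $K$. Its forward orbit lies over the invariant set $K$, so it stays in $S_\eps$ for all time. Pulling \eqref{eq:mode} back to $E(\xi)$ by the isometries $\tilde\mu\mathcal T_\eps$ and summing, we obtain
\[
\kappa_i\Big|\sum_{j=1}^J(V_{\eps_i,\theta_i}^js_i)(\xi)\Big|\le|w_0|+|w_J|\le C
\]
for all $\xi\in\Omega$ and all $J$. This contradicts \eqref{eq:unbounded}. \qed

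\subsubsection{Proof of Proposition \ref{prop:loss}}

Let $\mu=e^{\mathrm i\alpha}$ be a unit multiplier at $x_0$, with left eigenvector $\ell$. Choose a real vector $e$ with $\ell e\ne0$, and a smooth function $\gamma$ with $\gamma(x_0)=0$ and $Y\gamma(x_0)=1$. Add to $\bar u$ in \eqref{eq:nf} the function \eqref{eq:flat} with
\[
\eps_i=4^{-i},\qquad F_i(x)=i^{-1}\eps_i^r\cos\big(\alpha\gamma(x)/\eps_i\big)e .
\]
All derivatives of $F$ of order at most $r$ tend to zero with $\eps$. So the new map is $C^r$ and has the required jet.

A $C^r$ slow manifold would be, near $x_0$, the graph of a $C^r$ function $u(x,\eps)$ with $u(x,0)=0$. Suppose that $u=\eps^lu_l(x)+o(\eps^l)$ with $1\le l\le r$. Dividing the invariance equation by $\eps^l$ and letting $\eps\to0$ gives $u_l=Au_l$, so $u_l=0$. By induction, $u=o(\eps^r)$ uniformly near $x_0$.

Now take $\eps=\eps_i$ and follow the orbit over $x_0$ for $i$ steps. We have $x_j=x_0+O(\eps i)$ and $\gamma(x_j)/\eps=j+O(\eps i^2)$. Hence
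\[
\ell u_{j+1}=\mu\,\ell u_j+i^{-1}\eps^r\cos(\alpha j)\,\ell e+O(i\eps^{r+1}).
\]
The sum $\sum_{j<i}\mu^{-j}\cos(\alpha j)$ equals $i$ if $\mu=-1$, and $i/2+O(1)$ otherwise. Thus $|u_0|+|u_i|\ge c\eps^r$ for large $i$, which is a contradiction. \qed

\section{Applications}\label{sec:applications}

\subsection{A map-based neural model}

The fast-slow form of the Chialvo map \cite{Chialvo} studied in \cite[Sec.~5.1]{JK1} is, up to terms of order $\eps^2$,
\[
\bar w=w+\eps g(w,v),\qquad\bar v=v^2e^{w-v}+k_0,\qquad g=\tilde c-\tilde bv-\tilde aw,
\]
with $0<k_0<3-2\sqrt2$. Here $v$ denotes the voltage. The critical manifold is $w=v+\log((v-k_0)/v^2)$, $v>k_0$, and its multiplier is $\mu=(v-k_0)(2-v)/v$. The branch above both folds contains one flip point, at
\[
v_f=\tfrac12\Big(3+k_0+\sqrt{k_0^2-2k_0+9}\Big)>3 .
\]
The reduced flow is $\dot v=(v-k_0)g/(1-\mu)$. At the flip point, therefore,
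\[
Y\log|\mu|=\tfrac12\big(1-2k_0/v_f^2\big)(v_f-k_0)\,g ,
\]
and the map is inward there exactly when $g<0$. This holds for the parameters $\tilde a=1$, $\tilde b=5$, $\tilde c\le7$ used in \cite{JK1}, since $w>0$ at the flip point.

The theory in \cite{JK1} gives separate slow manifolds on the two sides of the flip. Theorem \ref{thm:robust} gives a single one through it. For the analytic map itself one could also turn to the methods of \cite{FS}, but the present conclusion holds for all nearby smooth maps. By contrast, for two uncoupled copies of the model, persistence is not robust at the point where both copies flip, although both multipliers move inwards. The reason is that the multiplier $-1$ is double there.

\subsection{Normally elliptic critical manifolds}

\begin{corollary}
Suppose that all multipliers on $S$ are regular, lie on the unit circle and differ from $1$, and that $Y$ has no zeros. The following are equivalent:
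\begin{enumerate}
\item[(a)] Every fast-slow map with these singular data has a $C^r$ slow manifold over every compact subset of $S$, for every $r\ge1$.
\item[(b)] The reduced flow has no non-empty compact invariant set.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition (C1) is vacuous. Since $\Lambda\to S$ is a finite covering, (C2) is equivalent to (b). Apply Theorem \ref{thm:data}.
\end{proof}

Thus, in the smooth category and for gradient-like slow motion without equilibria, almost invariant elliptic slow manifolds can be replaced by exactly invariant ones.

\subsection{A Jordan block on the circle}

Regularity cannot simply be omitted from Theorem \ref{thm:data}(i). Consider
\[
\bar x=x+\eps,\qquad\bar v_1=v_2,\qquad\bar v_2=-v_1-\big(2+\eps(x^2-1)\big)v_2+F(x,\eps).
\]
The matrix $A$ is a constant Jordan block with eigenvalue $-1$. No multiplier moves, and no reduced orbit is trapped. Along an orbit with $x_j=\eps j$, the sequence $y_j=(-1)^jv_{2,j}$ solves $(\mathcal J_\eps y)_j=(-1)^jF(\eps j,\eps)$, where
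\[
(\mathcal J_\eps y)_j=2y_j-y_{j+1}-y_{j-1}+\eps(\eps^2j^2-1)y_j .
\]
On $\ell^2(\mathbb Z)$ this operator has discrete spectrum, which depends continuously on $\eps>0$. The number of its negative eigenvalues tends to infinity as $\eps\to0$, as one sees from test functions of width $C\eps^{-1/2}$ supported in $|\eps j|\le1/2$. So $0$ is an eigenvalue for a sequence $\eps_i\to0$.

Normalize an eigenvector to have maximum modulus $1$. By the maximum principle, the maximum is attained at some $j_i$ with $|\eps_ij_i|\le1$, and the eigenvector is $O(e^{-c/\sqrt{\eps_i}})$ for $|\eps_ij|\ge5/2$. Pass to a subsequence, and let $F$ consist of kicks of size $\kappa_i=\exp(-\eps_i^{-1/4})$ at the points $\eps_ij_i$. A slow manifold over $[-4,4]$ would give a bounded solution $y$. Summation by parts against the eigenvector over $|\eps_ij|\le3$ would then give $\kappa_i\le Ce^{-c/\sqrt{\eps_i}}$, which is false for large $i$.

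\section{Outlook}\label{sec:outlook}

Theorem \ref{thm:robust} characterizes robust persistence for smooth fast-slow maps completely. For fixed singular data, Theorem \ref{thm:data} leaves two cases undecided. One is that of unit multipliers which are not regular, where the last example shows that the multipliers alone do not determine the answer. The other is that of equilibria of the reduced flow which carry a unit multiplier.

We have not determined the optimal loss of derivatives. We also make no claim about extending the stable and unstable manifolds and foliations of \cite{JK1} across points where their dimensions change. Finally, we expect the same criteria to hold for fast-slow differential equations, with the real part of an eigenvalue in place of $\log|\mu|$, but this is not proved here.

\end{document}
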